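\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{All R\'enyi spectra of pseudofractals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine exactly which spectra of R\'enyi exponents $d_q$,
$-\infty<q<\infty$, the box counting algorithm can return, with
asymptotically perfect scaling, for a data series with countable closure
(a {\it pseudofractal}). Every such spectrum is produced by a convergent
series, and on a bounded range of $q$ any smooth function with values in
$[0,1]$ occurs. For monotone series we characterize the whole family of
log--log plots, straight or not. The proofs rest on a theorem for finite
sets: up to logarithmic factors, the box counting sums of all orders and
scales obey only the elementary inequalities. Violation of the
Hentschel--Procaccia inequality is shown to be unavoidable as
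$q\to-\infty$ when $d_0>0$, and avoidable on every bounded range of $q$.
The known relation between the capacity dimension and the Pareto index is
the extreme case of a sharp inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fractal dimensions of experimental data are usually obtained with the box
counting (BC) algorithm, and a straight log--log plot is taken as evidence
of fractality. This inference can fail. The error of the fit underestimates
the true error \cite{GDMP}, and in related methods isolated singularities
can imitate multifractals \cite{Osw}. A countable set can have positive
capacity dimension, the standard example being
\begin{equation}
x_j=j^{-a}\ ,\qquad j=1,2,\ldots\ ,\qquad a>0\ ,
\label{power}
\end{equation}
with $d_0=1/(1+a)$ (see \cite{Gorski,Fraser}).

G\'orski \cite{Gorski} called such sets pseudofractals and studied their
R\'enyi exponents. For (\ref{power}) he obtained the estimate
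$d_q=1/[(1-q)(1+a)]$ for $q\le0$. This violates the Hentschel--Procaccia
(HP) inequality \cite{HP}, by which $d_q$ should not increase with $q$, and
he proposed the violation as an indicator of pseudofractality. He also
related $d_0$ to the Pareto index of the histogram, and suggested that non
trivial pseudofractals scale like (\ref{power}).

Several neighbouring problems have been solved since. Harremo\"es
\cite{Harremoes} studied the joint range of R\'enyi entropies of one
partition. Barral \cite{Barral} characterized the $L^q$-spectra of measures.
These are limits at vanishing box size, and they always obey the HP
inequality. Orgov\'anyi and Rutar \cite{OR} classified the two-scale
covering functions of sets, and suggested the study of their $L^p$
analogues. Falconer and Liu \cite{FL} showed that a compact set contains a
convergent sequence of the same dimension, for several notions of dimension.
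None of these results describes the slopes measured on finite samples, which
involve all $q$, a range of scales and the sample size together. Here we
describe these slopes completely.

Let $X\subset(0,1]$ be a finite set. Divide $(0,1]$ into $N=2^k$ equal half
open boxes (the boxes of {\it level} $k$) and put
\begin{equation}
Z_k(q;X)=\sum_i n_i^q\ ,
\end{equation}
where $n_i$ is the number of points in the $i$-th box and empty boxes are
omitted. For $q\neq1$ the BC exponent $d_q$ is the slope of $\log Z_k/(1-q)$
against $\log N$, with $X$ fixed. Logarithms are to base 2, and
$y^+=\max\{y,0\}$.

A {\it series} is a sequence of distinct points of $(0,1]$, and
$X_n=\{x_1,\ldots,x_n\}$. We call it a {\it pseudofractal} if its closure is
countable, so that the closure has Hausdorff dimension zero. The double limit
$n,N\to\infty$ is described by the {\it scaling function}
\begin{equation}
S(t,q)=\lim_{n\to\infty}
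\frac{\log Z_{\lfloor t\log n\rfloor}(q;X_n)}{\log n}\ ,\qquad t\ge0\ .
\label{Sdef}
\end{equation}
We say that the series has the {\it spectrum} $\tau(q)=(1-q)d_q$ if, for some
$0<t_1<t_2$ and every real $q$, the limit exists on $[t_1,t_2]$ and
\begin{equation}
S(t,q)=c(q)+t\,\tau(q)\ ,\qquad t_1\le t\le t_2\ .
\label{window}
\end{equation}
Thus, for all large samples, all the log--log plots are asymptotically
straight in the window $n^{t_1}\le N\le n^{t_2}$.

In Sec.~II we find which families of log--log plots a finite set can have. In
Sec.~III this is used to characterize the scaling functions of monotone
series. Sec.~IV contains the main result, the list of all spectra of
pseudofractals (Theorem~\ref{main}), and its consequences for the HP
indicator. In Sec.~V we solve the example (\ref{power}) for all $q$ and show
that it is extremal among monotone series with the same Pareto tail. The last
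Section summarizes the results.

We borrow three devices: uniformly branching sets (see \cite{OR}), the
superposition of pieces with prescribed Legendre data \cite{Barral}, and the
concatenation of finite sets into a convergent sequence (as in \cite{FL}).
The new step is a duality argument which converts inequalities between
consecutive scales into branching rules, for all $q$ at once.

\section{Box counting sums of finite sets}

Call $F:\mathbb R\to\mathbb R$ a {\it profile} if it is convex, non
decreasing, and $F(\lambda q)\le\lambda F(q)$ for all $q$ and all
$\lambda\ge1$. Equivalently, $F$ is convex and each of its supporting lines
$f+qw$ has $f\ge0$ and $w\ge0$. (Use the supporting line at $q$ for one
implication and that at $\lambda q$ for the other.) Sums, positive multiples
and finite pointwise limits of profiles are profiles. The slopes $w$ lie in
$[0,F(1)]$ and the intercepts $f$ in $[0,F(0)]$. Since $df=-q\,dw$, the
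measure $F''$ satisfies
\begin{equation}
\int(1+|q|)\,F''(dq)\le F(1)+2F(0)\ .
\label{curv}
\end{equation}

For a finite set $X$ the functions $F_k(q)=\log Z_k(q;X)$ are profiles. This
follows from H\"older's inequality, from $n_i\ge1$, and from
$\sum y_i^\lambda\le(\sum y_i)^\lambda$. Also $F_0(q)=Lq$ with $L=\log|X|$.
When a box splits into two boxes with $u,v>0$ points, the ratio
$(u^q+v^q)/(u+v)^q$ lies between $1$ and $2^{1-q}$ for $q\ge0$, and exceeds
$1$ for $q<0$. Hence
\begin{align}
F_{k+1}(q)-F_k(q)&\ge-(q-1)^+\qquad (q\in\mathbb R)\ ,\label{step1}\\
F_{k+1}(q)-F_k(q)&\le(1-q)^+\qquad\ \ (q\ge0)\ .\label{step2}
\end{align}
It turns out that there are essentially no other constraints.

\begin{theorem}\label{finite}
Let $F_0,\ldots,F_K$ be profiles satisfying (\ref{step1}) and (\ref{step2}),
with $F_0(q)=Lq$ and $L\ge1$. Prescribe at least $K(L+1)$ boxes of a level
$h<K$. Then their union contains a finite set $X$ such that
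\[
|\log Z_k(q;X)-F_k(q)|\le(2h+3)(1+|q|)
\]
for all $h<k\le K$ and all real $q$.
\end{theorem}

One may take $h=\lceil\log(K(L+1))\rceil$. For fixed $q$ the sums $Z_k$ are
then matched up to a power of the product of the logarithms of sample size
and resolution.

{\it Proof.} Note that $F_k(1)=L$ for every $k$. Define
\[
R_k=\{(f,w):\ f\ge0,\ \ f+qw\le F_k(q)\ \text{for all real }q\}\ .
\]
A point $(f,w)$ stands for $2^f$ boxes with $2^w$ points each. The set $R_k$
is compact and convex, and stays invariant when $f$ is lowered towards $0$.
Its points have $0\le w\le L$ (take $q\to-\infty$ and $q=1$). Since $F_k$ is
a profile, $F_k(q)=\max_{R_k}(f+qw)$. Finally, $R_0=\{(0,L)\}$.

{\it Step 1: passing between levels.} Let $P$ be a compact convex plane set,
and suppose that $f+qw\le\max_P(f'+qw')$ for all real $q$. Then $P$ contains
a point $(f',w)$ with $f'\ge f$. If the inequality is known only for $q\ge0$,
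then $P$ contains a point $(f',w')$ with $f'\ge f$ and $w'\ge w$. Indeed,
otherwise $P$ is strictly separated from this half line (respectively,
quadrant). So $\alpha f+\gamma w>\max_P(\alpha f'+\gamma w')$ for some
$\alpha\ge0$ and some real $\gamma$ (respectively, $\gamma\ge0$). By
compactness we may take $\alpha>0$, and $q=\gamma/\alpha$ gives a
contradiction.

Let $(f,w)\in R_k$ and $P=R_{k+1}+\{(-b,b):0\le b\le1\}$. The maximum over
$P$ is $F_{k+1}(q)+(q-1)^+$. By (\ref{step1}) the first statement applies,
and after lowering the first coordinate we get
\begin{equation}
(f+b,\,w-b)\in R_{k+1}\quad\text{for some }b\in[0,1]\ .
\label{forward}
\end{equation}

Now let $(f,w)\in R_{k+1}$ and $P=R_k+\{(b,-b):0\le b\le1\}$. By
(\ref{step2}) the second statement gives $(f',w')\in R_k$ and $b'\in[0,1]$
with $f'+b'\ge f$ and $w'-b'\ge w$. Put $b=\min\{b',f\}$. Then
$0\le f-b\le f'$, so
\begin{equation}
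(f-b,\,w')\in R_k\ ,\qquad (f-b)+w'\ge f+w\ .
\label{backward}
\end{equation}

{\it Step 2: the set.} For each $h<j\le K$ and each strip
$\ell\le w\le\ell+1$, $\ell=0,\ldots,\lfloor L\rfloor$, that meets $R_j$,
choose a point of the intersection with largest $f$. Call it a {\it target}
of level $j$. For every $q$, some target of level $j$ satisfies
\begin{equation}
f+qw\ge F_j(q)-|q|\ .
\label{target}
\end{equation}
There are at most $K(L+1)$ targets. Assign to each its own prescribed box.

Fix a target $(f_j,w_j)$ of level $j$. Iterating (\ref{backward}) gives points
$(f_i,w_i)\in R_i$, $0\le i\le j$. Here $f_0=0$, the increments of $f_i$ lie
in $[0,1]$, and $\mu_i=f_i+w_i$ is non increasing. For each $i\le j$ put
$f^i_k=f_k$ for $k\le i$, and continue from $(f_i,w_i)$ by (\ref{forward}).
This defines $f^i_k$ for $k\le K$, with increments in $[0,1]$, and
\begin{equation}
(f^i_k,\,\mu_i-f^i_k)\in R_k\quad(k\ge i)\ ,\qquad
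\mu_i-f^i_k\le w_k\quad(k\le i)\ .
\label{paths}
\end{equation}

Label the boxes of level $K$ by binary words of length $K$, and select those
that obey the following rules.
\begin{itemize}
\item The first $h$ digits are those of the box assigned to the target.
\item The $j$-th digit is $1$ if $i=j$, and $0$ if $i<j$.
\item Any other digit, say the $k$-th, is free if
$\lfloor f^i_k\rfloor>\lfloor f^i_{k-1}\rfloor$, and is $0$ otherwise.
\end{itemize}
Put $\lceil2^{\mu_i-f^i_K}\rceil$ points in each selected box, and call the
resulting set the {\it component} $U_i$. The exponent is non negative, so
rounding costs at most a factor 2. Counting free digits shows that, at a level
$k>h$, the set $U_i$ occupies between $2^{f^i_k-h-2}$ and $2^{f^i_k}$ boxes.
Each of them holds $2^{\mu_i-f^i_k}$ points, within a factor 4.

Let $X$ be the union of all components of all targets, all points being chosen
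distinct. The number of components is $r\le(K+1)K(L+1)\le2^{2h}$.

{\it Step 3: the estimates.} By (\ref{paths}),
\[
Z_k(q;U_i)\le4^{|q|}\,2^{F_k(q)}\qquad\text{if }q\ge0\text{ or }i\le k\ .
\]
For $q\ge0$ this gives $Z_k(q;X)\le r^{1+q}4^q2^{F_k(q)}$. For $q<0$, observe
that if $i>k$ then $U_i$ occupies the same boxes of level $k$ as the component
$U_k$ of the same target. So every occupied box meets a component with
$i\le k$, and further points only decrease its contribution. Hence
$Z_k(q;X)\le r\,4^{|q|}2^{F_k(q)}$.

For the lower bound take a target of level $j=k$ obeying (\ref{target}). By
the first two rules, its component $U_j$ shares no box of level $j$ with any
other component. Therefore, for either sign of $q$,
\[
\log Z_j(q;X)\ge\log Z_j(q;U_j)\ge F_j(q)-h-2-3|q|\ .
\]
This completes the proof.

\section{Scaling function of pseudofractals}

In a series the samples $X_n$ are nested. This produces exactly one more
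constraint.

\begin{theorem}\label{scaling}
A function $S$ on $[0,\infty)\times\mathbb R$ is the scaling function of a
monotone series if and only if
\begin{itemize}
\item[(S1)] each $S(t,\cdot)$ is a profile, and $S(0,q)=q$;
\item[(S2)] for $0\le s<t$ the quotient $[S(t,q)-S(s,q)]/(t-s)$ is at least
$-(q-1)^+$ for all $q$, and at most $(1-q)^+$ for $q\ge0$;
\item[(S3)] $S(t,q)/t$ is non increasing in $t>0$, for every $q$.
\end{itemize}
For an arbitrary series, (S1), (S2) and the case $q\ge0$ of (S3) hold wherever
the limit (\ref{Sdef}) exists. For a monotone series so does (S3) for all $q$.
\end{theorem}

Conditions (S1) and (S2) are limits of the relations of Sec.~II. For (S3), let
$n'\le n$. If $q\ge0$ then $Z_k(q;X_{n'})\le Z_k(q;X_n)$. If the series is
monotone, all boxes met by $X_{n'}$ but one are already complete, so for every
$q$
\begin{equation}
Z_k(q;X_{n'})\le Z_k(q;X_n)+1\ .
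\label{partial}
\end{equation}
In this case $x_1$ is alone in its box for large $k$, so the right side is at
most $2Z_k(q;X_n)$. For $s<t$ take $n=\lceil2^{k/s}\rceil$ and
$n'=\lceil2^{k/t}\rceil$, divide the logarithms by $k$, and let $k\to\infty$.
This gives $S(t,q)/t\le S(s,q)/s$.

We prove the converse in a form that will be needed later. Call $S$
{\it regular} if it obeys (S1) and (S2) and, for each $q$, is non negative and
Lipschitz on $t>0$. Conditions (S1)--(S3) imply regularity. For $q\ge0$ this is
clear. For $q<0$ we have $S(t,q)/t\ge S(u,q)/u\ge q/u\to0$ as $u\to\infty$.
Moreover $S(s,q)\le S(s,0)\le s$, so
$0\le S(t,q)-S(s,q)\le(t/s-1)S(s,q)\le t-s$ for $0<s<t$.

Let $S$ be regular and $m\ge4$. Apply Theorem~\ref{finite} with
$F_k(q)=mS(k/m,q)$, $L=m$, $K=m^2$ and $h=h_m=\lceil6\log m\rceil$. The
interval $I_m=(\frac1{m+1},\frac1m)$ contains at least $m^5/(m+1)-2\ge K(L+1)$
boxes of level $h_m$, and we prescribe these. We obtain a {\it block}
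$B_m\subset I_m$ with
\begin{equation}
\log Z_k(q;B_m)=mS(k/m,q)+O(\log m)\ ,\qquad h_m<k\le m^2\ .
\label{block}
\end{equation}
In particular $\log|B_m|=m+O(\log m)$. Here and below, implied constants may
depend on $S$, $q$, $t$ and $a$.

\begin{lemma}\label{glue}
Let $S$ be regular and $a\ge0$. List the points of the sets
$2^{-\lfloor am\rfloor}B_m$, $m\ge4$, in decreasing order. This series has
$x_n=n^{-a+o(1)}$. Its scaling function equals $S(t-a,q)$ at every $(t,q)$
with $t>a$ and
\begin{equation}
S(u-a,q)/u\le S(t-a,q)/t\qquad\text{for all }u\ge t\ .
\label{hyp}
\end{equation}
\end{lemma}

{\it Proof.} The blocks are listed one after another. Let $M$ be the index of
the last complete block in $X_n$. Then $\log n=M+O(\log M)$, which gives the
claim about $x_n$, and $k=\lfloor t\log n\rfloor=tM+O(\log M)$. For large $n$
and $m\le M+1$ we have $k-\lfloor am\rfloor>h_m$. So different blocks occupy
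different boxes of level $k$, and their contributions add.

The blocks with $m<\sqrt k$ have $2^{O(\sqrt M)}$ points in total, and
contribute at most $2^{O(\sqrt M)}$. For $\sqrt k\le m\le M+1$ put
$u=t(M+1)/m\ge t$. By (\ref{block}) and the Lipschitz property, the logarithm
of the contribution of the full $m$-th block is
\[
mS(u-a,q)+O(\log M)\ .
\]
By (\ref{hyp}) this is at most $MS(t-a,q)+O(\log M)$, and for $m=M$ it equals
$MS(t-a,q)+O(\log M)$. By (\ref{partial}), the incomplete block contributes at
most one more than the full block $M+1$. Since $S\ge0$, summing over $m$
proves the lemma.

Taking $a=0$ completes the proof of Theorem~\ref{scaling}. Note that if
$S(t-a,q)>0$, the error in $\log Z_k$ is only $O(\log\log n)$.

\section{Pseudofractals and attainable R\'enyi exponents}

We can now list all spectra. Below, $\tau''$ is the second derivative in the
sense of distributions.

\begin{theorem}\label{main}
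A function $\tau(q)=(1-q)d_q$ is the spectrum of a pseudofractal if and only if
\begin{itemize}
\item[(i)] $\tau$ is continuous, and $0\le d_q\le1$ for $q\ge0$, $q\ne1$;
\item[(ii)] $\tau$ is non negative and bounded on $q\le0$;
\item[(iii)] $\tau''$ is a signed measure with
$V=\int(1+|q|)\,|\tau''|(dq)<\infty$.
\end{itemize}
The series can always be chosen convergent. It can be chosen monotone if and
only if, in addition,
\begin{itemize}
\item[(iv)] on $q\le0$, either $\tau\equiv1$, or
$\tau(q)\le1-\delta\min\{|q|,1\}$ for some $\delta>0$.
\end{itemize}
In both constructions, for each $q$, the plot of $\log Z_k$ deviates from a
straight line by $O(\log\log n)$ over $(t_2-t_1)\log n$ binary orders of
magnitude.
\end{theorem}

No convexity or monotonicity is required. For instance, let $d_q$ be any $C^2$
function on $[-Q,Q]$, $Q>1$, with values in $[0,1]$. Keeping $d_q$ constant for
$q>Q$ and $\tau$ constant for $q<-Q$ gives a function obeying (i)--(iii).

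{\it Necessity.} We have $\tau=[S(t_2,\cdot)-S(t_1,\cdot)]/(t_2-t_1)$. So (S1)
and (S2) give (i) and the sign in (ii), and (\ref{curv}) gives (iii). A
countable compact set has an isolated point, and an isolated point of the
closure is a term of the series. It is eventually alone in its box, so
$Z_k\ge1$. Thus $0\le S(t,q)\le S(t,0)\le t$ for $q\le0$, and $\tau$ is bounded
there.

For a monotone series (S3) means that $c(q)\ge0$ in (\ref{window}), that is,
\begin{equation}
t_2\,\tau(q)\le S(t_2,q)\ .
\label{cpos}
\end{equation}
On $q\le0$ the function $\psi(q)=1-S(t_2,q)/t_2$ is concave, non increasing and
non negative, and $\tau\le1-\psi$. If $\delta=\psi(-1)>0$, then
$\psi(q)\ge\delta\min\{|q|,1\}$. If $\psi(-1)=0$, concavity forces
$\psi\equiv0$. Then $S(t_1,q)\le t_1$ gives $\tau\ge1$, hence $\tau\equiv1$ on
$q\le0$. This proves (iv).

{\it A scaling function with given slope.} The idea is to put enough convexity
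into the intercept $c(q)$ to absorb the concavity of $\tau$. Assume
(i)--(iii) and put
\[
g(q)=\int\left[(q-x)^+-(-x)^+\right]|\tau''|(dx)\ .
\]
Then $g''=|\tau''|$, $g(0)=0$, $g'(-\infty)=0$ and $0\le g'\le V$. Moreover
\begin{equation}
g(q)\ge-V\min\{|q|,1\}\qquad(q\le0)\ .
\label{glow}
\end{equation}
By (ii) and (iii), $\tau'(-\infty)=0$. So for $0\le s\le1$ the function
$g+s\tau$ has second derivative between $0$ and $2|\tau''|$, slopes in
$[0,2V]$, and supporting lines with intercepts at least $-2V$. Consequently
$T+g+s\tau$ is a profile whenever $T\ge2V+1$.

Take such a $T$ and $0<\epsilon\le1/(T+g(1))$. Put
\[
t_1=\epsilon T\ ,\quad t_2=\epsilon(T+1)\ ,\quad
\kappa=1-\epsilon(T+g(1))\ ,\quad G(q)=\epsilon(T+g(q))+\kappa q^+\ .
\]
Define $S(0,q)=q$ and
\begin{equation}
S(t,q)=\begin{cases}
(1-t/t_1)\,q^++(t/t_1)\,G(q)\ , & 0<t\le t_1\ ,\\
G(q)+(t-t_1)\,\tau(q)\ , & t_1\le t\le t_2\ ,\\
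S(t_2,q)\ , & t\ge t_2\ .
\end{cases}
\label{Sbuilt}
\end{equation}
Each $S(t,\cdot)$ is a sum of profiles, and $G(0)=t_1$, $G(1)=1$. For
$t_1\le t\le t_2$ the bounds above give
\begin{align}
S(t,q)&\ge\max\{\epsilon(T-V),\ S(t,0)+2V\epsilon q\} && (q\le0)\ ,
\label{neg}\\
S(t,q)&\ge S(t,0)+\kappa q && (q\ge0)\ .
\label{pos}
\end{align}

Condition (S2) holds on $[t_1,\infty)$ by (i) and (ii). On $[0,t_1]$ it holds
for $q<0$ because $G>0$. For $q\ge0$ the derivative in $t$ is $(G(q)-q)/t_1$.
The function $G(q)-q$ is convex, non increasing and zero at $q=1$, so
$(G(q)-q)/(1-q)$ lies between $0$ and its value $t_1$ at $q=0$. Thus (S2)
holds, and $S$ is regular.

For $a\ge0$, condition (\ref{hyp}) holds at all $t\in[a+t_1,a+t_2]$ provided
that
\begin{equation}
G(q)\ge(a+t_1)\,\tau(q)\ .
\label{crit}
\end{equation}
For $a=0$ and $q\ge0$ this is automatic, because $G\ge t_1$ and $\tau\le1$.

{\it Monotone series.} Assume (iv). For $a=0$ and $q\le0$, (\ref{crit}) reads
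$-g\le T(1-\tau)$. In the first case of (iv), $g=0$ on $q\le0$. In the second
case the inequality follows from (\ref{glow}) once $T\ge V/\delta$.
Lemma~\ref{glue} now gives the required series.

{\it Convergent series.} Without (iv), sparse boxes of early blocks could
dominate the negative moments. We prevent this by filling them later. Take
$\epsilon=1/[4(T+V+1)]$, so that $\kappa\ge3/4$ and $S(u,0)\le t_2\le1/4$ for
all $u$. Let $C_m$ consist of $\lceil2^{m/2}\rceil$ new points in each box of
level $m^2$ that meets $B_m$. By (\ref{block}), $\log|C_m|\le3m/4+O(\log m)$.
List the sets in the order
\[
B_4,\ B_5,\ C_4,\ B_6,\ C_5,\ B_7,\ C_6,\ \ldots\ ,
\]
each of them decreasingly. This series converges to $0$.

Let $B_M$ be the last complete block in $X_n$, let $t\in[t_1,t_2]$, and let
$k=\lfloor t\log n\rfloor$. Then $X_n$ contains $C_m$ for $m\le M-2$ and no
point of $C_m$ for $m\ge M$. As in Lemma~\ref{glue}, $\log n=M+O(\log M)$, the
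contributions of the intervals $I_m$ add, and those with $m<\sqrt k$ are
negligible. The interval $I_M$ contributes $2^{MS(t,q)+O(\log M)}$. It remains
to bound each of the other intervals by the same expression. Note that for
$m\ge\sqrt k$ the set $C_m$ opens no new boxes of level $k$.

Let $q\ge0$. The blocks are bounded as in Lemma~\ref{glue}, since (\ref{crit})
holds. Furthermore, by (\ref{pos}),
\[
Z_k(q;C_m)\le Z_k(0;B_m)\,|C_m|^q
\le2^{MS(t,0)+3qM/4+O(\log M)}\le2^{MS(t,q)+O(\log M)}\ .
\]
Merging $B_m$ and $C_m$ costs at most a factor $2^q$.

Let $q<0$. The intervals $I_{M\pm1}$ contribute at most $Z_k(q;B_{M\pm1})+1$,
and the bound follows from the Lipschitz property. For $\sqrt k\le m\le M-2$,
each occupied box in $I_m$ has at least $2^{m/2}$ points. So the contribution
is at most $2^{E+O(\log M)}$, where $E=mS(k/m,0)+qm/2$. If $m\ge4V\epsilon M$,
then (\ref{hyp}) at $q=0$ gives $E\le M[S(t,0)+2V\epsilon q]+O(\log M)$.
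Otherwise $E\le m/4\le V\epsilon M\le\epsilon(T-V)M$. In both cases (\ref{neg})
gives $E\le MS(t,q)+O(\log M)$.

Since $S>0$ in the window, the errors are $O(\log\log n)$, uniformly in
$t\in[t_1,t_2]$. Theorem~\ref{main} is proved.

We can now say exactly how far the HP indicator goes. By (ii), $d_q\to0$ as
$q\to-\infty$, so {\it every pseudofractal spectrum with $d_0>0$ violates the
HP inequality}. For a monotone series (iv) gives $d_q\le1/(1-q)$ on $q\le0$,
and therefore
\begin{equation}
d_q<d_0\qquad\text{for all }q<1-1/d_0\ .
\label{threshold}
\end{equation}
To see that nothing more is true, let $0<d_0<1$, $q_0<0$ and
$\tau(q)=d_0(1-\max\{q,q_0\})$. Then $d_q=d_0$ for all $q\ge q_0$, as for a
uniform Cantor set. This spectrum belongs to a monotone series whenever
$q_0>1-1/d_0$, so the threshold in (\ref{threshold}) is sharp. It belongs to a
convergent series for every $q_0$, so no bounded range of $q$ suffices in
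general.

For $q\ge0$ no other indicator based on the scaling function can do better.
Take any series, for example a sample of a true multifractal, for which
$S(t,q)$ exists for all $t,q\ge0$. By the last part of Theorem~\ref{scaling},
the function equal to $S(t,q^+)$ for $t>0$, and to $q$ for $t=0$, obeys
(S1)--(S3). Hence {\it some monotone series has the same scaling function for
all $t$ and all $q\ge0$}. The two series then give the same exponents with $n$
fixed, and also when $n$ grows as any power of $N$.

Finally, the window limits the size of the violation. For any series with a
spectrum, and $0\le p<q$ with $p,q\ne1$,
\begin{equation}
d_q-d_p\le\Delta\equiv\min\left\{1,\ \frac{t_1}{t_2-t_1}\right\}\ .
\label{HPbound}
\end{equation}
The bound $1$ follows from (S2). For the other bound, $H_q(t)=(S(t,q)-q)/(1-q)$
lies in $[0,t]$ and, by convexity, does not increase with $q$. Thus
$(t_2-t_1)(d_q-d_p)\le H_p(t_1)-H_q(t_1)\le t_1$.

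The bound is attained for $p<1<q$ and every ratio $t_1/t_2$. Take $t_1\le1$,
$H_q(t)=\min\{t,t_1\}$ for $0\le q<1$, and
$H_q(t)=\Delta\min\{(t-t_1)^+,t_2-t_1\}$ for $q>1$. Put $S(t,q)=S(t,0)$ for
$q<0<t$. This $S$ is convex and piecewise linear in $q$, and it obeys
(S1)--(S3).

\section{R\'enyi exponents and fat tails}

We first compute the scaling function of (\ref{power}). Split $X_n$ into the
$r=O(\log n)$ runs with indices $J/2<j\le J$, where $J=n,n/2,n/4,\ldots$, and
let $Z^{(J)}$ be the sum for one run. For $q\ge0$, $Z_k(q;X_n)$ lies between
$\max Z^{(J)}$ and $r^q\sum Z^{(J)}$. For $q<0$ it differs from $\sum Z^{(J)}$
by at most $2r$, since runs share only their end boxes. Also $Z_k\ge1$ for
large $k$. So $Z_k$ equals $\max(1+Z^{(J)})$ up to a power of $\log n$.

A run has about $J$ points with gaps of order $J^{-1-a}$. If $J^{1+a}\le N$,
each box holds a bounded number of them. If $J^a\le N\le J^{1+a}$, they fill
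about $NJ^{-a}$ boxes with about $J^{1+a}/N$ points each, except that the two
end boxes may hold fewer. If $N\le J^a$, they meet a bounded number of boxes.
Up to constant factors, $1+Z^{(J)}$ is therefore
\[
J\ ,\qquad 1+NJ^{-a}\left(J^{1+a}/N\right)^q\ ,\qquad 1+J^q
\]
in the three ranges. Each expression is monotone in $J$. Comparing the end
points of the ranges gives
\begin{equation}
S(t,q)=\begin{cases}
\max\{t/(1+a),\ q\}\ , & 0<t\le a\ ,\\
\max\{t/(1+a),\ t-a+q(1+a-t)\}\ , & a\le t\le1+a\ ,\\
1\ , & t\ge1+a\ .
\end{cases}
\end{equation}
The two terms in the middle line cross at $q_c=a/(1+a)$, independently of $t$.
So in the window $n^a\le N\le n^{1+a}$ the scaling is perfect for every $q$, and
\begin{equation}
d_q=\frac{1}{(1-q)(1+a)}\quad(q\le q_c)\ ,\qquad d_q=1\quad(q\ge q_c)\ .
\label{dqpower}
\end{equation}
This proves the estimate of \cite{Gorski} and extends it to all $q$. If instead
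the sample grows as $n=N^{1/a}$, the exponent is
$H_q(a)/a=\frac1{1-q}\left[\frac1{1+a}-\frac qa\right]^+$. For $q\le0$ this is
the formula given in \cite{Gorski} for the modified BC algorithm.

Now consider any decreasing series with $x_j=j^{-a+o(1)}$. The number of its
points above $x$ is $x^{-1/a+o(1)}$. On a logarithmic scale this is the
cumulative form of a Pareto histogram $P(x)\sim x^{-\beta}$ with $\beta=1+1/a$.

\begin{theorem}\label{tails}
Let $a>0$. If a decreasing series with $x_j=j^{-a+o(1)}$ has the spectrum
$\tau$, then $\sup_q\tau(q)\le1/(1+a)$. Conversely, every $\tau$ obeying
(i)--(iii) and $\sup_q\tau(q)<1/(1+a)$ is the spectrum of such a series.
\end{theorem}

{\it Proof.} The run with $J=n^\nu$, $0\le\nu\le1$, meets at most $n^{f+o(1)}$
boxes, where $f=\min\{\nu,(t-a\nu)^+\}$. For $0\le q\le q_c$, H\"older's
inequality bounds its sum by $n^{(1-q)f+q\nu+o(1)}$. If $f=0$, then
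$(1-q)f+q\nu\le q$. Otherwise
\[
(1-q)f+q\nu\le(1-q_c)f+q_c\nu=\frac{f+a\nu}{1+a}\le\frac{t}{1+a}\ .
\]
Hence $S(t,q)\le\max\{q,t/(1+a)\}$ for $0\le q\le q_c$, and by monotonicity in
$q$ also for $q<0$. If $q\le q_c$ and $\tau(q)>0$, then
$S(t_2,q)>S(t_1,q)\ge q$. So $S(t_2,q)\le t_2/(1+a)$, and (\ref{cpos}) gives
$\tau(q)\le1/(1+a)$. For $q>q_c$ we have $\tau(q)\le(1-q)^+<1/(1+a)$ by (i).

For the converse use (\ref{Sbuilt}) with $\epsilon=1/(T+g(1))$. Then $t_1\le1$
and $G\ge(T-V)/(T+V)$. Since $(1+a)\sup\tau<1$, condition (\ref{crit}) holds
for all $q$ when $T$ is large. Lemma~\ref{glue} completes the proof.

Together with (i), this shows that (\ref{dqpower}) is the largest $d_q$
compatible with the given tail, at every $q$. The relation $\beta=1/(1-d_0)$ of
\cite{Gorski} is the extreme case of the sharp inequality
\begin{equation}
\beta\ \ge\ \frac{1}{1-\sup_q(1-q)d_q}\ \ge\ \frac1{1-d_0}\ .
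\label{betaineq}
\end{equation}

\section{Conclusions}

We have determined what the BC algorithm can return for four classes of data.

\noindent{\it (a) Finite sets.} Up to logarithmic factors, and apart from the
first $h$ levels, the log--log plots can be any family of profiles obeying
(\ref{step1}) and (\ref{step2}).

\noindent{\it (b) Pseudofractals.} The spectra are exactly the functions
obeying conditions (i)--(iii) of Theorem~\ref{main}. A single accumulation
point suffices to produce all of them.

\noindent{\it (c) Monotone series.} The scaling functions are exactly those
obeying (S1)--(S3), and the spectra exactly those obeying (i)--(iv).

\noindent{\it (d) Monotone series with a Pareto tail.} The spectra obey
(\ref{betaineq}). Every spectrum for which the first inequality is strict
occurs, and the series (\ref{power}) gives equality.

Thus pseudofractals in general do not scale like the one parameter family
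(\ref{power}). What they share with it is the decay $d_q=O(1/|q|)$ as
$q\to-\infty$, which already follows from one isolated point. This is the
general reason for the violation of the HP inequality. Exponents with $q\ge0$
carry no sign of pseudofractality at all.

The statements about series are asymptotic in the sample size. They concern the
slopes measured with $N$ a power of $n$, which need not equal the dimensions of
the infinite set. For $q<0$ they refer to the fixed binary grid of the standard
algorithm, since negative moments are sensitive to the position of the grid
\cite{Riedi}.

\end{document}
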